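\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem*{notations}{\sc Notations}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\tG}{\widetilde G}
\newcommand{\td}{\widetilde d}
\newcommand{\tr}{\widetilde r}

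\title{\large\textbf{Koch type presentations of pro-$p$ link groups\\ of arbitrary number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pro-$p$ link group $\tG_S(k)$ is the Galois group, over a number field $k$, of the maximal pro-$p$-extension of the cyclotomic $\Z_p$-extension unramified outside a finite set $S$ of primes not dividing $p$. Mizusawa presented it by linking numbers for $\Q$ and for certain imaginary quadratic fields. We give such a presentation for all $k$, $p$ and $S$, and study its minimality by $p$-adic transcendence theory. For every $S$ with enough primes of degree one, the Shafarevich kernel attains Salle's upper bound. A Koch type presentation then exists if and only if an explicit Kummer group vanishes. Under further conditions, which hold for all of Mizusawa's fields, we also determine the relation rank.
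\end{abstract}

\section{Introduction}

Fix a prime number $p$ and a number field $k$ of degree $n$, and write $P$ for the set of primes of $k$ above $p$. Throughout, $S$ is a finite set of primes of $k$, each of which is a finite prime of norm $Nv\equiv1\pmod p$ or, when $p=2$, possibly a real prime. Let $k^\cyc$ be the cyclotomic $\Z_p$-extension, with group $\varGamma$, and let $(k^\cyc)_S$ be its maximal pro-$p$-extension unramified outside $S$. We study
\[
G=\tG_S(k)=\Gal((k^\cyc)_S/k)\quad\text{and}\quad G_S(k^\cyc)=\Gal((k^\cyc)_S/k^\cyc).
\]
Each $v\in S\cup P$ imposes a local relation on $G$, as a boundary torus does on the group of a link. When the local relations suffice, one speaks of a Koch type presentation (cf.\ \cite{Koch}). Mizusawa \cite[Theorems 3.1 and 3.2]{Miz} found one, described by linking numbers, in two cases. In the first, $k=\Q$, with a condition on $S$ if $p=2$. In the second, $k$ is imaginary quadratic, $p\nmid h_k$ and $\mu_p\not\subset k$. Our aim is to treat all number fields, and to decide when the local relations suffice and how many relations are necessary.

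The general results available are upper bounds. Let $\td_S$ and $\tr_S$ be the generator rank and the relation rank of $G$, and let $e$ be the unit rank of $k$. The number of nonlocal relations is the dimension of a Shafarevich kernel $\Sha^2(G)$. By work of Salle \cite{Sal} (cf.\ also \cite{BLM,Miz}), for $S\neq\emptyset$ we have
\begin{equation}\label{eq:intro}
\dim\Sha^2(G)\le b_S,\qquad \tr_S-\td_S\le e,
\end{equation}
where $b_S$ is the dimension of a computable Kummer group. The relation rank is known for special sets $S$, notably those whose linking numbers make $G$ mild (cf.\ \cite{BLM}, \cite[Theorem 3.12]{Miz}). For the ordinary tame group $G_S(k)$, Hajir, Maire and Ramakrishna \cite{HMR} reach equality in the analogue of the first bound by adding primes with prescribed Frobenius elements. Presentations of related groups over larger fields, under various hypotheses, are given in \cite{EM,FHL,Liu,MO}. Our results are arranged as follows.

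In Section \ref{sec:local}, we recall Salle's theorem and relate $\Sha^2(G)$ to presentations.

In Section \ref{sec:pres}, we deduce a presentation of $G$ by linking numbers, with no hypothesis on $k$, $p$ or $S$ (Theorem \ref{thm:pres}). It contains both of Mizusawa's presentations.

Section \ref{sec:min} contains the main result, Theorem \ref{thm:main}. For odd $p$, it says that
\[
\dim\Sha^2(G)=b_S
\]
for \emph{every} $S$ having primes of degree one above at least $n^2-n+1$ prime numbers. For $p=2$ the same holds with another explicit constant. No condition is put on linking numbers or Frobenius elements. For such $S$, a Koch type presentation exists exactly when $b_S=0$. We also prove equality in the second bound of (\ref{eq:intro}), under either a condition on the units of $k$ or a further condition on $S$. The condition on units holds for every $(k,p)$ that admits Koch type presentations for all $S$ (Corollary \ref{cor:all}). For $\Q$ and imaginary quadratic fields we obtain smaller thresholds, which are optimal for $\Q$ (Theorem \ref{thm:basic}). We do not prove the second equality for all large $S$ over all fields; see Remark \ref{rem:open}.

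The method is to evaluate the Fox derivatives of the relations at a twist of the cyclotomic character. The rank of the resulting matrix is governed by $p$-adic logarithms of $S$-units, to which the theorem of Waldschmidt and Roy applies. Brumer's theorem was applied to tamely ramified Iwasawa modules by Itoh, Mizusawa and Ozaki \cite{IMO}, and rank estimates for $S$-units of the kind used here go back to \cite{Ems,Roy}.

In Section \ref{sec:Iw}, we show that $G_S(k^\cyc)$ is not free for these sets $S$. If $p\ne2$ or $\sqrt{-1}\in k$, its abelianization has a nonzero finite submodule (Theorem \ref{thm:Iw}). Fujii and Itoh \cite{FI} proved this for $k=\Q$ and odd $p$.

\begin{notations}
Subgroups are closed, and $[x,y]=x^{-1}y^{-1}xy$. Cohomology has coefficients in $\F_p$ unless others are shown, and $\delta_{x,y}$ is Kronecker's symbol. We put $\theta=1$ if $\mu_p\subset k$, and $\theta=0$ otherwise. The number of complex primes of $k$ is $n_2$, so that $n-n_2=e+1$. An embedding $\Qb\subset\Qb_p$ is fixed.
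\end{notations}

\section{Local relations and the Shafarevich kernel}\label{sec:local}

\subsection{Local groups.}
Let $\widehat{k_v^\times}$ be the pro-$p$ completion of $k_v^\times$. Let $\mathcal U_v$ be its subgroup of units, taken to be the whole group if $v\mid\infty$. For $v\in P$, let $\widetilde{\mathcal U}_v$ be the kernel of $\log_p\circ N_{k_v/\Q_p}$ on $\mathcal U_v$, and put $\widetilde{\mathcal U}_v=\mathcal U_v$ for $v\notin P$. If $\mathcal J_k$ denotes the restricted product of the $\widehat{k_v^\times}$, the local reciprocity maps $\mathrm{rec}_v$ give an isomorphism
\begin{equation}\label{eq:cft}
\mathcal J_k\Big/(k^\times\otimes\Z_p)\prod_{v\notin S}\widetilde{\mathcal U}_v\simeq G^\ab
\end{equation}
(cf.\ \cite[Proposition 2.2]{Miz}).

For $v\in S$, let $H_v$ be the Galois group of the maximal pro-$p$-extension of $k_v$. For $v\in P$, let $H_v\simeq\Z_p^2$ be the Galois group of the compositum of the unramified and the cyclotomic $\Z_p$-extensions of $k_v$. In either case we fix a natural map of $H_v$ onto a decomposition subgroup of $G$. If $x$ generates the inertia subgroup and $y$ is a Frobenius element, then $H_v$ has a minimal presentation with the single relation
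\begin{equation}\label{eq:local}
r_v(x,y)=\begin{cases}
x^{Nv-1}[x^{-1},y^{-1}]&\text{if $v\in S$ is finite},\\
[x^{-1},y^{-1}]&\text{if $v\in P$},\\
x^2&\text{if $v\in S$ is real (there is no $y$)}.
\end{cases}
\end{equation}

\subsection{The Shafarevich kernel.}
If $\theta=1$ and $S\ne\emptyset$, choose $v_*\in S$ and put $S^*=S\setminus\{v_*\}$. Otherwise put $S^*=S$. Define
\[
\Sha^2(G)=\mathrm{Ker}\Big(H^2(G)\to\bigoplus_{v\in S^*\cup P}H^2(H_v)\Big).
\]
By the reciprocity law for the Brauer group, a class in this kernel also vanishes at $v_*$. Hence $\Sha^2(G)$ does not depend on $v_*$.

Consider the classes in $k^\times/(k^\times)^p$ whose image in $\widehat{k_v^\times}/p$ is trivial for $v\in S$ and comes from $\widetilde{\mathcal U}_v$ for $v\notin S$. They form the Kummer group $\widetilde V_S/(\overline{k^\times})^p$ of \cite{Miz}. We write $b_S$ for its dimension. Clearly $b_S\le b_\emptyset$.

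\begin{theorem}[{\cite{Sal}; \cite[Proposition 2.4 and Theorem 2.5]{Miz}}]\label{thm:Salle}
We have $\td_S=|S|+|P|+b_S-e-\theta$ and $\dim\Sha^2(G)\le b_S$.
\end{theorem}

Let $1\to R\to F\to G\to1$ be a presentation with $F$ free pro-$p$ of finite rank $d$. Substituting in (\ref{eq:local}) lifts to $F$ of the images of $x$ and $y$ in $G$, we obtain the \emph{local relations} $r_v\in R$. Let $R_0$ be the normal subgroup they generate, for $v\in S^*\cup P$. The presentation is of \emph{Koch type} if $d=\td_S$ and $R=R_0$.

\begin{lemma}\label{lem:count}
We have
\begin{align*}
\dim R/R^p[R,F]&=d-\td_S+\tr_S,\\
\dim R/R_0R^p[R,F]&=d-\td_S+\dim\Sha^2(G).
\end{align*}
In particular, $G$ has a Koch type presentation if and only if $\Sha^2(G)=0$.
\end{lemma}

\begin{proof}
The first formula follows from the exact sequence
\[
0\to H^1(G)\to H^1(F)\to H^1(R)^F\xrightarrow{\mathrm{tg}}H^2(G)\to0 .
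\]
The chosen lifts map the minimal presentation of $H_v$ to that of $G$ by $F$, and the transgression of a minimal presentation is an isomorphism. So $\mathrm{tg}(\phi)$ vanishes in $H^2(H_v)$ exactly when $\phi(r_v)=0$. The dual of $R/R_0R^p[R,F]$ is therefore $\mathrm{tg}^{-1}(\Sha^2(G))$.
\end{proof}

\section{Presentation over an arbitrary number field}\label{sec:pres}

\subsection{Linking numbers.}
Choose a finite set $T$ of finite primes outside $S\cup P$ such that the ring $O_T$ of $T$-integers has class number $h$ prime to $p$. If $p\nmid h_k$, we may take $T=\emptyset$. For $w\in I=S\cup P\cup T$, put
\[
A_w=\mathcal U_w\ \ (w\in S),\qquad A_w=\mathcal U_w/\widetilde{\mathcal U}_w\ \ (w\in P),\qquad A_w=\widehat{k_w^\times}/\mathcal U_w\ \ (w\in T).
\]
This group is finite cyclic for $w\in S$, and isomorphic to $\Z_p$ otherwise. Fix a generator $\alpha_w$, of valuation $h$ if $w\in T$. Let $a\in k^\times$, and assume that $a$ is a unit at $w$ if $w\in S\cup P$ is finite. Choose $\lk(a,w)\in\Z_p$ with
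\[
a^{-1}=\alpha_w^{\lk(a,w)}\quad\text{in }A_w .
\]
For finite $v\in S\cup P$, take a generator $\beta_v$ of $v^hO_T$. Put $\lk(v,w)=\lk(\beta_v,w)$ for $w\neq v$, and $\lk(v,v)=0$. Finally, let $\varepsilon_1,\dots,\varepsilon_m$ be a fundamental system of units of $O_T$, followed by a generator of the $p$-power roots of unity of $k$ if $\theta=1$. Thus $m=e+|T|+\theta$.

\begin{theorem}\label{thm:pres}
For any $k$, $p$ and $S$, there is a presentation
\[
1\to R\to F\xrightarrow{\pi}\tG_S(k)\to1
\]
with $F$ free pro-$p$ on $\{x_w\}_{w\in I}$. Here $\pi(x_w)$ generates an inertia group at $w$ if $w\in S\cup P$, and is a Frobenius element at $w$ if $w\in T$. The group $R$ is normally generated by elements $r_j$, $j\in J=S^*\cup P\cup\{1,\dots,m\}$, of the following form.
\begin{enumerate}
\item For $v\in S^*\cup P$, $r_v=r_v(x_v,y_v)$ is the local relation. If $v$ is finite, $\pi(y_v)$ is a Frobenius element at $v$ and
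\[
y_v\equiv\prod_{w\in I}x_w^{\lk(v,w)}\mod[F,F].
\]
\item For $1\le i\le m$, we have $r_i\equiv\prod_{w\in I}x_w^{\lk(\varepsilon_i,w)}\bmod[F,F]$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:pres}.}
As $p\nmid h$, the isomorphism (\ref{eq:cft}) gives an exact sequence
\begin{equation}\label{eq:ab}
O_T^\times\otimes\Z_p\to\prod_{w\in I}A_w\to G^\ab\to0 .
\end{equation}
Choose inertia generators $\tau_w$ for $w\in S\cup P$, Frobenius elements $\tau_w$ for $w\in T$, and Frobenius elements $\sigma_v$ for finite $v\in S\cup P$, such that $\tau_w^h$ and $\sigma_v^h$ have images $\mathrm{rec}_w(\alpha_w)$ and $\mathrm{rec}_v(\beta_v)$ in $G^\ab$. The $\tau_w$ generate $G$ by (\ref{eq:ab}), and we put $\pi(x_w)=\tau_w$. The product formula for $\beta_v$ reads $\sigma_v\equiv\prod_w\tau_w^{\lk(v,w)}\bmod[G,G]$. Hence $\sigma_v$ has a lift $y_v$ as in (1).

Identify $F^\ab$ with $\Z_p^I$, with basis $\{\mathbf e_w\}$. By (\ref{eq:ab}), the image of $R$ is generated by the vectors $|A_v|\mathbf e_v$ for $v\in S$ and the vectors $l_i=(\lk(\varepsilon_i,w))_w$. The image of $R_0$ is generated by the $|A_v|\mathbf e_v$ with $v\in S^*$. If $\theta=1$, the root of unity $\varepsilon_m$, of order $p^a$ say, has order $p^a$ in $A_v$ for $v\in S$ and is trivial in the other $A_w$. Then $p^al_m$ is a combination of all the $|A_v|\mathbf e_v$, $v\in S$, with unit coefficients. In all cases, therefore, $l_1,\dots,l_m$ generate $Q'=R[F,F]/R_0[F,F]$.

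Put $Q=R/R_0[R,F]$. By Theorem \ref{thm:Salle} and Lemma \ref{lem:count},
\begin{equation}\label{eq:Q}
\dim Q/p=m-b_S+\dim\Sha^2(G)\le m .
\end{equation}
Lift each $l_i$ to $Q$, and select $m'$ of the $l_i$ which form a basis of $Q'/p$. The kernel of $Q/p\to Q'/p$ has dimension at most $m-m'$, and it is the image of $\mathrm{Ker}(Q\to Q')$. So we can change the other $m-m'$ lifts by elements of $\mathrm{Ker}(Q\to Q')$ to make the $m$ lifts generate $Q/p$. Represent them by $r_1,\dots,r_m\in R$. After multiplication by elements of $R_0$ they satisfy (2), and together with $R_0$ they normally generate $R$. \qed

\begin{remark}
Take $T=\emptyset$ in the cases treated by Mizusawa. For odd $p$ we have $m=0$, and we get his presentations. For $k=\Q$ and $p=2$, let $v_*$ be $\infty$ or a prime congruent to $3$ modulo $4$. Then the relation attached to $\varepsilon_1=-1$ eliminates $x_{v_*}$, and we get his presentation again. In general, (\ref{eq:ab}) shows that $m-b_S$ is the rank of the matrix $(\lk(\varepsilon_i,w))$ modulo $p$.
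\end{remark}

\section{Minimality of the relations}\label{sec:min}

\subsection{Main results.}
For a set $\Sigma$ of primes of $k$, let $\nu(\Sigma)$ be the number of prime numbers $\ell$ such that $k_v=\Q_\ell$ for some $v\in\Sigma$. Put
\[
c=n^2-n+1,\qquad
c^*=\begin{cases}c&\text{if $p\ne2$ or $\sqrt{-1}\in k$},\\ (4c+2)\,|C/C^2|&\text{otherwise},\end{cases}
\]
where $C$ is the ray class group of $k$ modulo $8$ and all real primes. Let $e_p\le e$ be the rank over $\Q_p$ of the matrix $(\log_pN_{k_v/\Q_p}\varepsilon)$, where $\varepsilon$ runs over fundamental units of $k$ and $v$ runs over $P$.

\begin{theorem}\label{thm:main}
Let $k$ and $p$ be arbitrary, and assume that $\nu(S)\ge c^*$.
\begin{enumerate}
\item We have $\dim\Sha^2(\tG_S(k))=b_S$. In particular, $\tG_S(k)$ has a Koch type presentation if and only if $b_S=0$.
\item We have $e_p\le\tr_S-\td_S\le e$.
\item Suppose that one of the following holds:
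\begin{itemize}
\item[(a)] $e_p=e$;
\item[(b)] $p\neq2$, every $v\in S$ ramifies in some cyclic subextension of $(k^\cyc)_S/k$ of degree $p$, and $\nu(S_1)\ge pc+2b_\emptyset$ for some set $S_1\subset S$ of primes with a common decomposition field in $k^\cyc/k$.
\end{itemize}
Then no relation in Theorem \ref{thm:pres} can be omitted, and
\[
\tr_S=\td_S+e=|S|+|P|+b_S-\theta .
\]
\end{enumerate}
\end{theorem}

Condition (a) is automatic if $e=0$. If $p$ splits completely in $k$, it is Leopoldt's conjecture, which holds for abelian $k$ by \cite{Bru}. Condition (b) can be met over every number field. Indeed, by Theorem \ref{thm:Salle} its ramification hypothesis means that $b_{S\setminus\{v\}}=b_S$ for all $v\in S$. This holds as soon as $S$ has two disjoint subsets with trivial Kummer group.

For the fields considered in \cite{Miz}, and with no assumption on the class number, less is required of $S$.

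\begin{theorem}\label{thm:basic}
We have $\tr_S=\td_S$, and no relation in Theorem \ref{thm:pres} can be omitted, in the following cases:
\begin{enumerate}
\item $k=\Q$ and $|S|\ge1+2\delta_{p,2}$;
\item $k$ is imaginary quadratic, $\mu_p\not\subset k$, and either $|S|\ge3$ or $S$ contains a prime above a prime number $\ell\equiv1\pmod p$.
\end{enumerate}
\end{theorem}

The bounds in (1) are optimal. We have $\tG_\emptyset(\Q)\simeq\Z_p$, and for $p=2$ the group $\tG_{\{3,11\}}(\Q)$ has two generators and one relation (cf.\ \cite[Example 2.9]{Miz}). For odd $p$, case (1) also follows by combining \cite{FI} with \cite{HS}. The paper \cite{FI} has related partial results for imaginary quadratic fields.

\subsection{Twisted Fox derivatives.}
From now on we use the presentation of Theorem \ref{thm:pres} with $S\ne\emptyset$. Then $|J|-|I|=e$. If $J'\subset J$ is minimal such that $\{r_j\}_{j\in J'}$ normally generates $R$, Lemma \ref{lem:count} gives
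\begin{equation}\label{eq:omit}
|J\setminus J'|=e-(\tr_S-\td_S).
\end{equation}

Let $\psi:G\to K^\times$ be a continuous character, with $K/\Q_p$ finite. We write $Z^1(F,\psi)$ and $Z^1(G,\psi)$ for the spaces of continuous crossed homomorphisms into $K(\psi)$. As $F$ is free, $Z^1(F,\psi)\simeq K^I$. On this space consider the linear forms
\[
\partial_j^\psi(f)=f(r_j)=\sum_{w\in I}\psi\Big(\frac{\partial r_j}{\partial x_w}\Big)f(x_w)\qquad(j\in J).
\]
For each $f$, the set $\{g\in R\mid f(g)=0\}$ is a normal subgroup of $F$. So the common kernel of these forms is $Z^1(G,\psi)$. We say that $J'\subset J$ \emph{spans at $\psi$} if the forms indexed by $J'$ already have this common kernel. If $\{r_j\}_{j\in J'}$ normally generates $R$, then $J'$ spans at every $\psi$.

\begin{lemma}\label{lem:span}
Suppose that $J'$ spans at $\psi$, and that $\partial^\psi_j=0$ for all $j\in J_0\subset J$. Then
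\[
|J\setminus(J'\cup J_0)|\le e+\dim Z^1(G,\psi)-|J_0| .
\]
In particular, $|J\setminus(J'\cup P)|\le e-e_p$ if $J'$ spans at the trivial character.
\end{lemma}

\begin{proof}
The inequality is equivalent to $|J'\setminus J_0|\ge|I|-\dim Z^1(G,\psi)$, which holds by the definition of spanning. For $\psi=1$ we can take $J_0=P$, since $r_v$ is a commutator for $v\in P$. In that case $\dim\mathrm{Hom}(G,\Q_p)=|P|-e_p$ by (\ref{eq:cft}).
\end{proof}

Let $\kappa$ be the cyclotomic character of $\Gal(\Qb/k)$. Let $\omega$ be its finite order part, so that $\kappa\omega^{-1}$ has values in $1+2p\Z_p$ and factors through $\varGamma$. We consider the characters
\[
\eta=\omega\chi,\qquad\text{where $\chi$ is a character of $G$ of finite order.}
\]
For these, $\kappa\eta^{-1}$ is a nontrivial character of $G$. Let $L/k$ be the cyclic extension cut out by $\eta$, and let $S_\eta$ be the set of $v\in S$ which split completely in $L$. Let $O_{L,S}^\times$ be the group of elements of $L$ which are units outside $S$. With Galois groups acting on the first factor only, put
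\[
U_\eta=\{\xi\in O_{L,S}^\times\otimes_\Z\Qb\mid g\xi=\eta(g)\xi\text{ for all }g\in\Gal(L/k)\}.
\]
At a real prime outside $S$, $\chi$ is trivial and $\omega$ is not. So Dirichlet's unit theorem gives
\begin{equation}\label{eq:Dir}
\dim U_\eta=|S_\eta|+n_2-\delta_{\eta,1}.
\end{equation}
Extend $\log_p$ linearly to $\Qb^\times\otimes_\Z\Qb$. Let $g_1,\dots,g_n\in\Gal(\Qb/\Q)$ extend the $n$ embeddings of $k$, and define
\[
\lambda:U_\eta\otimes_{\Qb}\Qb_p\to\Qb_p^{\,n},\qquad\lambda(\xi)=(\log_pg_i\xi)_i\quad(\xi\in U_\eta).
\]
We call $\eta$ \emph{full} if $\lambda$ is surjective.

\begin{proposition}\label{prop:key}
Suppose that $\eta$ is full, and that $\eta=1$ or $S_\eta\subset S^*$. If $J'$ spans at $\psi=\kappa\eta^{-1}$, then $J\setminus J'\subset S_\eta$.
\end{proposition}

\begin{proof}
Let $v\in J_0=S_\eta\cap S^*$ and $f\in Z^1(F,\psi)$. On the decomposition group at $v$ we have $\psi=\kappa$. If $v$ is finite, then $\psi(x_v)=1$ and $\psi(y_v)=Nv$, so
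\[
f(r_v)=f(x_v^{Nv}\cdot y_vx_v^{-1}y_v^{-1})=(Nv-\psi(y_v))f(x_v)=0 .
\]
If $v$ is real, then $f(x_v^2)=(1+\psi(x_v))f(x_v)=0$. Thus $\partial^\psi_v=0$ for $v\in J_0$. By assumption, $|J_0|\ge|S_\eta|-\delta_{\eta,1}$.

Next we bound $H^1(G,K(\psi))$. Let $\mathcal G$ be the Galois group of the maximal extension of $k$ unramified outside $S\cup P$ and the archimedean primes. Inflation, restriction to $L$ and Kummer theory give
\[
H^1(G,K(\psi))\hookrightarrow H^1(\mathcal G,K(1)\otimes\eta^{-1})\simeq(O_{L,S\cup P}^\times\otimes K)^\eta,
\]
where the superscript denotes the $\eta$-eigenspace. For $v\in P$, the localization at $v$ of a class of $G$ is inflated from $H^1(H_v,K(\psi))$. This group is zero, because $H_v$ is abelian and $\psi$ is nontrivial on it. Hence the corresponding element $\xi$ is trivial in $\widehat{L_{\mathfrak p}^\times}\otimes_{\Z_p}K$ for all $\mathfrak p\mid p$. In particular, its valuations above $p$ vanish, and so do its logarithms under all embeddings of $L$. After extension of scalars, $H^1(G,K(\psi))$ therefore embeds in $\mathrm{Ker}\,\lambda$.

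Since $\lambda$ is surjective, (\ref{eq:Dir}) gives
\[
\dim Z^1(G,\psi)\le1+|S_\eta|+n_2-\delta_{\eta,1}-n\le|J_0|-e .
\]
By Lemma \ref{lem:span}, $J=J'\cup J_0$.
\end{proof}

\subsection{Construction of full characters.}
We use two results from transcendence theory.
\begin{itemize}
\item[(B)] (Brumer \cite{Bru}.) Multiplicatively independent algebraic numbers which are units in $\Qb_p$ have $\Qb$-linearly independent $p$-adic logarithms.
\item[(WR)] (Waldschmidt \cite{Wal}, Roy \cite[Corollary 1]{Roy}; cf.\ \cite[\S2.2]{Mak}.) Suppose that the entries of an $n\times s$ matrix are $\Qb$-linear combinations of $p$-adic logarithms of algebraic numbers, and that they are linearly independent over $\Qb$. Then its rank is at least $ns/(n+s)$.
\end{itemize}

\begin{lemma}\label{lem:full}
The character $\eta$ is full if there are $\xi_1,\dots,\xi_c\in U_\eta$ such that the $nc$ elements $g_i\xi_j$ are linearly independent over $\Qb$. Such elements exist if $\nu(S_\eta)\ge c$.
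\end{lemma}

\begin{proof}
By (B) and (WR), the matrix $(\log_pg_i\xi_j)$ has rank at least $nc/(n+c)=n-n^2/(n^2+1)$, hence rank $n$.

Now let $v_1,\dots,v_c\in S_\eta$ satisfy $k_{v_j}=\Q_{\ell_j}$, with distinct $\ell_j$. Take a prime $\mathfrak v_j\mid v_j$ of $L$ and a generator $\varpi_j$ of a positive power of $\mathfrak v_j$. The completion of $L$ at $\mathfrak v_j$ is $\Q_{\ell_j}$. Consequently each prime of $\Qb$ above $\ell_j$ divides $\iota(\varpi_j)$ for exactly one embedding $\iota:L\to\Qb$. So the numbers $\iota(\varpi_j)$, for all $\iota$ and $j$, are pairwise coprime nonunits, and they are multiplicatively independent. Put
\[
\xi_j=\sum_{g\in\Gal(L/k)}g\varpi_j\otimes\eta(g)^{-1}\in U_\eta .
\]
The elements $g_i\xi_j$ involve disjoint sets of these numbers, so they are linearly independent.
\end{proof}

\begin{lemma}\label{lem:exist}
If $\nu(S)\ge c^*$, then $\eta$ and $v_*$ can be chosen to satisfy the hypotheses on $\eta$ in Proposition \ref{prop:key}. If $p\ne2$ or $\sqrt{-1}\in k$, we can take $\eta=\omega$.
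\end{lemma}

\begin{proof}
If $p\neq2$ or $\sqrt{-1}\in k$, then $S_\omega=S$, so $\omega$ is full by Lemma \ref{lem:full}. Moreover, either $\omega=1$, or $\theta=0$ and $S^*=S$.

Suppose that $p=2$ and $\sqrt{-1}\notin k$. It suffices to find $\eta$ with $\nu(S_\eta)\ge c$ and $S_\eta\ne S$, and to choose $v_*\notin S_\eta$. Among the primes counted by $\nu(S)$, there are $v_0,\dots,v_{4c+1}$ with distinct residue characteristics and the same class in $C/C^2$. For $i\ge1$, write $v_0v_i\mathfrak a_i^2=(a_i)$, where $a_i\equiv1\pmod8$ is totally positive. Taking norms shows that $Nv_i\equiv Nv_0\pmod4$. The element $a_i$ is a square at every prime dividing $2\infty$. So the character $\chi_i$ of $k(\sqrt{a_i})/k$ is ramified exactly at $v_0$ and $v_i$, and it is a character of $G$. There are two square classes of odd valuation in $k_{v_0}$. After renumbering, we may assume that $a_1,\dots,a_{2c+1}$ lie in the same one.

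If $Nv_0\equiv1\pmod4$, linear algebra gives a nonempty product $\chi$ of distinct characters among $\chi_1,\dots,\chi_{c+1}$ which is trivial at the $c$ primes $v_{c+2},\dots,v_{2c+1}$. Then $\eta=\omega\chi$ is trivial at these primes and ramified at some $v_i$.

If $Nv_0\equiv3\pmod4$, then for distinct $i,j\in\{1,\dots,2c+1\}$ the Hilbert symbol at $v_0$ is $(a_i,a_j)_{v_0}=(a_i,-1)_{v_0}=-1$. The product formula gives $\chi_i(v_j)\chi_j(v_i)=-1$. By averaging, there is an $i$ such that $\chi_i(v_j)=-1=\omega(v_j)$ for at least $c$ indices $j$. Then $\eta=\omega\chi_i$ is trivial at these $v_j$ and ramified at $v_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
The numerical assertions do not depend on $v_*$. By (\ref{eq:omit}), neither does the assertion that no relation can be omitted. Choose $\eta$ and $v_*$ by Lemma \ref{lem:exist}. Proposition \ref{prop:key} then shows that
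\begin{equation}\label{eq:tame}
J\setminus J'\subset S\quad\text{whenever $\{r_j\}_{j\in J'}$ normally generates $R$.}
\end{equation}

If $\dim\Sha^2(G)<b_S$, then $\dim Q/p<m$ by (\ref{eq:Q}). One of $r_1,\dots,r_m$ could then be omitted, contrary to (\ref{eq:tame}). With Theorem \ref{thm:Salle} and Lemma \ref{lem:count}, this proves (1).

Let $J'$ be minimal. It contains $P$ by (\ref{eq:tame}), so $|J\setminus J'|\le e-e_p$ by Lemma \ref{lem:span}. Now (\ref{eq:omit}) gives (2), and hence (3) in case (a).

Assume (b). Let $W\subset\F_p^S$ be the image of $H^1(G)$ under $\chi\mapsto(\chi(\tau_v))_{v\in S}$. The kernel of this map is $H^1(\tG_\emptyset(k))$. So by Theorem \ref{thm:Salle}, $\F_p^S/W$ has dimension $b_\emptyset-b_S\le b_\emptyset$. By hypothesis, each standard basis vector is congruent modulo $W$ to a combination of the others, and hence to a combination of at most $b_\emptyset$ of them. For each $v\in S$ we thus obtain a character $\chi_v$ of $G$ of order $p$, ramified at $v$ and at no more than $b_\emptyset$ other primes of $S$.

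Fix $v\in S^*$. If $\theta=0$, put $\chi=\chi_v$. If $\theta=1$, let $\chi$ be one of $\chi_v$, $\chi_{v_*}$, $\chi_v\chi_{v_*}$ which is ramified at both $v$ and $v_*$. At most $2b_\emptyset+2$ primes of $S$ ramify in $\chi$. So the set $S_2$ of primes of $S_1$ unramified in $\chi$ satisfies $\nu(S_2)\ge pc-2>p(c-1)$.

Let $\chi_0$ be a character of $\varGamma$ whose restriction to the common decomposition group of the primes of $S_1$ has order $p$. Every prime of $S_2$ lies in $S_{\eta'}$ for one of the $p$ characters $\eta'=\omega\chi\chi_0^a$, $0\le a<p$. For one of these we have $\nu(S_{\eta'})\ge c$, so it is full. It also satisfies $S_{\eta'}\subset S^*\setminus\{v\}$. By Proposition \ref{prop:key}, $v\in J'$. Together with (\ref{eq:tame}), this gives $J'=J$. \qed

\subsection{Proof of Theorem \ref{thm:basic}.}
Here $e=e_p=0$. By the proof of Theorem \ref{thm:main}(2), it suffices to find $\eta$ and $v_*$ as in Proposition \ref{prop:key}.

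(1) We have $c=1$, so Lemma \ref{lem:exist} settles the case of odd $p$. Let $p=2$, and choose a finite prime $\ell\in S$. As $|S\setminus\{\ell\}|\ge2$, there is a quadratic character $\chi_1\neq1$ unramified outside $S\setminus\{\ell\}$. Let $v_*$ be a finite prime at which it ramifies. The Frobenius element of $\ell$ has infinite order in $\varGamma$. So some character $\chi_0$ of $\varGamma$ of finite order satisfies $\chi_0(\ell)=\omega\chi_1(\ell)=\pm1$. For $\eta=\omega\chi_1\chi_0$ we have $\ell\in S_\eta$ and $v_*\notin S_\eta$, and $\eta$ is full by Lemma \ref{lem:full}.

(2) Here $S^*=S$, so any full $\eta$ will do. Take $g_1=1$ and let $g_2=\tau$ be a complex conjugation.

Suppose first that some $v\in S$ lies above $\ell\equiv1\pmod p$, and put $\eta=\omega\ne1$. Then $L=k(\mu_p)$ is a CM field. The $\eta$-eigenspace of its units has dimension $n_2=1$, and a generator $\varepsilon$ satisfies $\tau\varepsilon=\varepsilon$. There is also $\xi\in U_\eta$ with $\tau\xi\ne\xi$. If $\ell$ splits in $k$, take the element supported above $v$ constructed in Lemma \ref{lem:full}. Otherwise make the same construction for $\ell$ in $\Q(\mu_p)/\Q$, which gives $\tau\xi=-\xi$. By (B), the two coordinates of $\lambda(\varepsilon)$ are equal and nonzero, and those of $\lambda(\xi)$ differ. So $\eta$ is full.

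In the remaining case, $S$ consists of inert primes $\ell_1,\ell_2,\ell_3,\dots$, all congruent to $-1$ modulo $p$. The ring class group of conductor $\ell_1$ has order $2h_k(\ell_1+1)/|O_k^\times|$, so it has a character $\chi$ of order $p$. This character is trivial at $\ell_2$ and $\ell_3$, and it is inverted by $\tau$. For $\eta=\omega\chi$, (\ref{eq:Dir}) gives $\dim U_\eta\ge3=c$. The group $\Gal(\Qb/k)$ acts on $\tau U_\eta$ by $\omega\chi^{-1}\ne\eta$, so $U_\eta\cap\tau U_\eta=0$. Hence $\eta$ is full by Lemma \ref{lem:full}. \qed

\subsection{Consequences and examples.}
We can now identify the pairs $(k,p)$ for which the local relations suffice for every $S$.

\begin{corollary}\label{cor:all}
The group $\tG_S(k)$ has a Koch type presentation for every $S$ if and only if $b_\emptyset=0$. In that case $e_p=e$, so the local relations form a minimal system whenever $\nu(S)\ge c^*$.
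\end{corollary}

\begin{proof}
If $b_\emptyset=0$, then $b_S=0$ for all $S$, and Theorem \ref{thm:Salle} and Lemma \ref{lem:count} apply. Moreover $O_k^\times/p$ injects into $\prod_{v\in P}A_v/p$, which gives $e_p=e$. Conversely, adjoin to $k(\mu_p)$ the $p$th roots of the Kummer group for $\emptyset$. Choose $S$ with $\nu(S)\ge c^*$ among the primes that split completely in this field. Then $\dim\Sha^2(G)=b_S=b_\emptyset$.
\end{proof}

\begin{example}
Let $k=\Q(\sqrt2)$ and $p=7$. In one $7$-adic embedding $1+\sqrt2\equiv11\pmod{49}$, and $11^6\equiv15\pmod{49}$. As $h_k=1$, it follows that $b_\emptyset=0$. So $\tG_S(k)$ always has a Koch type presentation with $|S|+1$ generators and $|S|+2$ relations. All of them are needed if $\nu(S)\ge3$, for instance if $S$ contains primes above $71$, $113$ and $127$.
\end{example}

\begin{example}
One cannot replace $\nu(S)$ by $|S|$ in Theorem \ref{thm:main}, whatever the constant. Let $k$ be real quadratic, and let $p\nmid2h_k$ be inert in $k$. Let $S$ be any set of inert prime numbers $\ell\equiv1\pmod p$, and take $T=\emptyset$. The group $\Gal(k/\Q)$ acts trivially on every $A_w$ and inverts the fundamental unit up to sign. Hence $b_S=1$. An involution in $\Gal((k^\cyc)_S/\Q)$ acts trivially on $G^\ab$, hence on $G$. Therefore $G\simeq\tG_S(\Q)$, compatibly with the local groups, and $\Sha^2(G)=0$.
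\end{example}

\begin{example}\label{ex:small}
The threshold has to grow with $n$. Let $p\nmid2h_k$ be inert in $k$, let $T=\emptyset$, and let $0\le s\le e$. By Chebotarev's theorem there is $S$ with $|S|=\nu(S)=s$ for which $(\lk(\varepsilon_i,v))_{v\in S}$ has rank $s$ modulo $p$. Units have norm $\pm1$, so $\lk(\varepsilon_i,p)=0$. Hence $b_S=e-s$ and $G\simeq\Z_p$. Thus Theorem \ref{thm:main}(1) fails for $s<e$, and (2) fails for $s\le e$.
\end{example}

The gap between $e+1$ and $n^2-n+1$ comes only from (WR).

\begin{proposition}\label{prop:AI}
Assume that $\Q$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent. Then Theorem \ref{thm:main} holds with $c=e+1+\theta$. This value is optimal for the pairs $(k,p)$ of Example \ref{ex:small}.
\end{proposition}

\begin{proof}
We need only show that $\eta$ is full if $\nu(S_\eta)\ge e+1+\theta$. The assumption implies Leopoldt's conjecture for $L$, since Dirichlet's regulator matrix is then a specialization of the $p$-adic one. So the units in $U_\eta$ span under $\lambda$ a subspace of dimension at least $n_2-\delta_{\eta,1}\ge n_2-\theta$. Adjoin the elements $\xi_j$ of Lemma \ref{lem:full} one at a time. The coordinates of $\lambda(\xi_j)$ are algebraically independent over the field generated over $\Qb$ by the preceding coordinates. So each step raises the dimension until it equals $n=n_2+e+1$.
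\end{proof}

This assumption is a case of the $p$-adic Schanuel conjecture, of which OpenAI announced a proof in December 2026 (as reported in \cite{Var}). We have not examined that proof, and no other result here depends on it.

\begin{remark}\label{rem:open}
We do not know whether $\tr_S=\td_S+e$ holds for all $S$ with $\nu(S)$ large when $e_p<e$ and condition (b) fails. By (\ref{eq:tame}), only the local relations at primes of $S$ remain in question, and at most $e-e_p$ of them can be omitted.
\end{remark}

\section{Tamely ramified Iwasawa modules}\label{sec:Iw}

Put $\varLambda=\Z_p[[\varGamma]]$, with maximal ideal $\mathfrak m$. The module $X=G_S(k^\cyc)^\ab$ is finitely generated and torsion over $\varLambda$ (cf.\ \cite{IMO}). Itoh \cite[Question B]{Ito} asked whether $G_S(k^\cyc)$ can be a nonabelian free pro-$p$ group. Over every number field, the answer is negative once $\nu(S)\ge c^*$.

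\begin{theorem}\label{thm:Iw}
Assume that $\nu(S)\ge c^*$. Then $G_S(k^\cyc)$ is not a free pro-$p$ group. If moreover $p\neq2$ or $\sqrt{-1}\in k$, the submodule $X[\mathfrak m]$ annihilated by $\mathfrak m$ satisfies
\[
e_p+1\le\dim_{\F_p}X[\mathfrak m]\le e+1 .
\]
In particular, $X$ then has a nonzero finite submodule.
\end{theorem}

\begin{proof}
If $G_S(k^\cyc)$ were free, the Hochschild--Serre spectral sequence would give
\[
\tr_S=\dim(X/p)^\varGamma\le\dim(X/p)_\varGamma=\td_S-1,
\]
contrary to Theorem \ref{thm:main}(2).

Let $M\subset\varLambda^I$ be generated by the rows of the Alexander matrix, that is, of the image of $(\partial r_j/\partial x_w)_{j,w}$ over $\varLambda$. The Crowell exact sequence (cf.\ \cite[Theorem 9.17]{Mor}) gives $\varLambda^I/M\simeq X\oplus\varLambda$. So $M$ has rank $|I|-1$. Let $J'\subset J$ index a minimal system of rows generating $M$. Then $J'$ spans at every character of $\varGamma$, in particular at $\kappa\omega^{-1}$ and at $1$. By Lemma \ref{lem:exist} and Proposition \ref{prop:key} we have $P\subset J'$. Lemma \ref{lem:span} then gives
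\[
|I|+e_p\le|J'|\le|I|+e .
\]
As $\varLambda$ has global dimension two, the minimal free resolution of $M$ is
\[
0\to\varLambda^{|J'|-|I|+1}\to\varLambda^{J'}\to M\to0 .
\]
By the Koszul resolution of $\F_p$, we have $X[\mathfrak m]\simeq\mathrm{Tor}_2^\varLambda(X,\F_p)\simeq\mathrm{Tor}_1^\varLambda(M,\F_p)$. This space has dimension $|J'|-|I|+1$.
\end{proof}

\end{document}
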